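\documentclass[11pt]{amsart}

\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Macaulay's theorem and polytopes close to a smooth body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a sharp lower bound for the amount by which a standard graded algebra with many separated linear forms falls short of equality in Macaulay's theorem. Combining it with a Lefschetz condition on vertex links, we prove the second half of a conjecture of Kalai from 1994: if simplicial $d$-polytopes converge to a convex body with $C^1$ boundary, then $g_k-\partial^{k+1}(g_{k+1})$ tends to infinity for $1\le k\le \lfloor d/2\rfloor-1$. If the boundary is $C^2$, we show that this difference is at least a constant times $\delta^{-(d-1)/2}$, where $\delta$ is the Hausdorff distance. The exponent is optimal.
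\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Macaulay's theorem \cite{M} says that the Hilbert function of a standard graded algebra satisfies $h_k\ge \partial^{k+1}(h_{k+1})$, where $\partial^{k+1}$ is an explicit shadow function. Algebras for which equality holds have a great deal of structure \cite{Go}, \cite{BGM}. Ahn, Migliore and Shin \cite{AMS} related this equality to equality in Green's Hyperplane Restriction Theorem \cite{Gr}, and used the resulting rigidity to exclude a candidate Gorenstein sequence. For some applications it is not enough to exclude equality. One has to show that the two sides are far apart, with no control on their size.

A problem of this kind comes from convex geometry. By the $g$-theorem of Billera and Lee \cite{BL} and Stanley \cite{St}, the $g$-vectors $(g_0=1,g_1,\dots,g_{\lfloor d/2\rfloor})$ of simplicial $d$-polytopes are exactly the integer vectors with
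\[
g_k\ge 0 \qquad\text{and}\qquad g_k\ge \partial^{k+1}(g_{k+1}).
\]
Kalai \cite{K} conjectured in 1994 that a polytope which is close to a smooth body is far from equality in all of the nontrivial inequalities on this list. Precisely (see also the introduction of \cite{ANS}), let $K\subset\R^d$ be a convex body with $C^1$ boundary, and let $P_n$ be simplicial polytopes converging to $K$ in the Hausdorff metric. The conjecture has two parts:
\begin{align}
g_k(P_n)&\longrightarrow\infty &&\text{for } 1\le k\le \lfloor d/2\rfloor, \label{kalai1}\\
g_k(P_n)-\partial^{k+1}\big(g_{k+1}(P_n)\big)&\longrightarrow\infty &&\text{for } 1\le k\le \lfloor d/2\rfloor-1. \label{kalai2}
\end{align}

Adiprasito, Nevo and Samper \cite{ANS} proved \eqref{kalai1}. For bodies of class $C^2$ they also showed that $g_k$ is at least a constant times $\delta^{-(d-1)/2}$, where $\delta$ is the Hausdorff distance. They left \eqref{kalai2} open, and to our knowledge it has remained so. A lower bound for $g_k$ cannot settle it. Indeed, gluing a large, flat cyclic polytope to one facet makes $g_k$ as large as we like, hardly changes the shape, and keeps the difference in \eqref{kalai2} bounded (Example \ref{cyclic}).

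In this paper we prove \eqref{kalai2}. The proof applies to a larger class of convex bodies, including all strictly convex ones. In the $C^2$ case it gives the rate $\delta^{-(d-1)/2}$ for the difference in \eqref{kalai2}, and not only for $g_k$.

Section \ref{background} collects the results that we use. Section \ref{algebra} is purely algebraic, and its starting point is the method of \cite{AMS}. There one decomposes the Hilbert function of an algebra $B$ into those of $B/(0:L)$ and $B/(L)$ for a general linear form $L$, tests extremality on the two pieces, and treats socle elements as obstructions. We decompose with respect to $N$ special linear forms at once. If these are separated, in the sense of Definition \ref{separated}, then each of them accounts either for a socle element or for a piece of the decomposition which interacts little with the others. The outcome is Theorem \ref{main algebra}, which gives
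\[
h_k-\partial^{k+1}(h_{k+1})\ge N-\partial^{k+1}(N).
\]
The right side is asymptotic to $N$ and does not depend on the size of $B$.

In Section \ref{polytopes} we produce separated linear forms from vertices that are far apart and whose links have $g_k>0$ (Proposition \ref{links}). To locate such vertices we follow the strategy of \cite{ANS}, which is to find many distant induced subcomplexes with nonzero homology. We obtain them from a map of degree $\pm1$ to the round sphere. This leads to a bound for arbitrary triangulated spheres (Theorem \ref{spheres}), and then to our main result, Theorem \ref{main}. Kalai's conjecture is Corollary \ref{kalai}.

We end with a word on the ground field. Section \ref{algebra} is valid in every characteristic. For polytopes we work in characteristic zero, and the only Lefschetz theorem we need is Stanley's. Its recent extension to homology spheres in characteristic two is used only to state the intermediate results for spheres that are not polytopal.

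\section{Background}\label{background}

Let $\kk$ be an infinite field and let $B=\bigoplus_{j\ge0}B_j$ be a standard graded $\kk$-algebra, with Hilbert function $h_j=\dim_\kk B_j$. Every $x\in B_1$ gives an exact sequence
\begin{equation}\label{ses}
0\to \big(B/(0:x)\big)(-1)\xrightarrow{\ \times x\ } B\to B/(x)\to 0 .
\end{equation}

\begin{defn}
For positive integers $n$ and $j$, write $n=\binom{n_j}{j}+\dots+\binom{n_i}{i}$ with $n_j>\dots>n_i\ge i\ge1$. Put
\[
\partial^j(n)=\binom{n_j-1}{j-1}+\dots+\binom{n_i-1}{i-1},\qquad \partial^j(0)=0 .
\]
The {\em gap} of $B$ in degree $k$ is $\gap_k(B)=h_k-\partial^{k+1}(h_{k+1})$.
\end{defn}

\begin{nota}
If $\mathcal F$ is a set of monomials of degree $j$, its {\em shadow} $\partial\mathcal F$ is the set of monomials of degree $j-1$ that divide a member of $\mathcal F$. We order the monomials of degree $j$ in $y_0,y_1,\dots$ as follows: $m<m'$ if $m$ has the smaller exponent at the largest index where the two differ. A {\em segment} is a finite initial segment in this order. The first monomial is $y_0^j$, and a segment is closed under replacing a variable by $y_0$.
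\end{nota}

\begin{thm}[\cite{M}, \cite{Gr}; see {\cite[\S4.2]{BH}}, {\cite[\S8.5]{Z}}]\label{macaulay}
Let $j\ge1$.
\begin{itemize}
\item[(a)] {\rm Macaulay's Theorem:} $h_{j-1}\ge\partial^j(h_j)$.
\item[(b)] Any $n$ monomials of degree $j$ have a shadow of size at least $\partial^j(n)$. The shadow of a segment of size $n$ is a segment of size $\partial^j(n)$.
\item[(c)] {\rm Green's Theorem:} for a general $L\in B_1$ we have $\dim_\kk[B/(L)]_j\le h_j-\partial^j(h_j)$.
\end{itemize}
\end{thm}

By (b), the function $\partial^j$ is nondecreasing. Moreover, if $m\ge2$ and $\binom{m+j-2}{j}<n\le\binom{m+j-1}{j}$, then $\partial^j(n)\le\binom{m+j-2}{j-1}<jn/(m-1)$. Hence
\begin{equation}\label{sublinear}
\lim_{n\to\infty}\partial^j(n)/n=0 .
\end{equation}

\begin{rem}
For a general linear form $L$, the sequence \eqref{ses} gives
\[
\gap_k(B)=\dim_\kk[0:L]_k+\Big(h_{k+1}-\partial^{k+1}(h_{k+1})-\dim_\kk[B/(L)]_{k+1}\Big).
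\]
So the gap is the failure of $\times L$ to be injective plus the failure of Green's theorem to be sharp. The case where both vanish is the subject of \cite[Theorem 3.5(b)]{AMS}.
\end{rem}

Let $\Gamma$ be a simplicial complex. We write $\kk[\Gamma]$ for its Stanley--Reisner ring, with one variable $x_v$ for each vertex $v$. We write $\Gamma_W$ for the subcomplex induced on a set $W$ of vertices, and $\lk v$ and $\st v$ for the link and the closed star of $v$. The {\em distance} between two vertices is measured in the graph of $\Gamma$. Homology is taken with coefficients in $\kk$. If $\dim\Gamma=e-1$ and $(h_0(\Gamma),\dots,h_e(\Gamma))$ is its $h$-vector, then $g_j(\Gamma)=h_j(\Gamma)-h_{j-1}(\Gamma)$ for $1\le j\le e/2$, and we put
\[
\gap_k(\Gamma)=g_k(\Gamma)-\partial^{k+1}\big(g_{k+1}(\Gamma)\big)\qquad\text{for }1\le k\le\lfloor e/2\rfloor-1 .
\]
For a simplicial polytope, these symbols refer to the boundary complex.

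\begin{thm}\label{lefschetz}
Let $\Gamma$ have dimension $e-1$, and assume one of the following.
\begin{itemize}
\item[(a)] $\Gamma$ is the boundary complex of a simplicial polytope and $\operatorname{char}\kk=0$ {\rm \cite{St}}.
\item[(b)] $\Gamma$ is a homology sphere over $\mathbb Z/2$ and $\operatorname{char}\kk=2$ {\rm \cite{PP}, \cite{APP}, \cite{KX};} see also {\rm \cite{A2}}.
\end{itemize}
Let $\theta_1,\dots,\theta_e,\omega$ be general linear forms and let $A=\kk[\Gamma]/(\theta_1,\dots,\theta_e)$. Then $\theta_1,\dots,\theta_e$ is a regular sequence, and $\times\omega:A_j\to A_{j+1}$ is injective whenever $2j<e$. In particular $\dim_\kk[A/(\omega)]_j=g_j(\Gamma)$ for $1\le j\le e/2$.
\end{thm}

Each of the hypotheses (a) and (b) passes to the link of a vertex.

\begin{thm}[Hochster's formula, {\cite[Theorem 5.5.1]{BH}}]\label{hochster}
Let $S$ be the polynomial ring on the vertices of $\Gamma$. Then
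\[
\dim_\kk\Tor_i^S(\kk[\Gamma],\kk)_{i+k}=\sum_{|W|=i+k}\dim_\kk\widetilde H_{k-1}(\Gamma_W).
\]
\end{thm}

\section{Separated linear forms and Macaulay's theorem}\label{algebra}

A socle element of degree $k$ is an obstruction to equality in Macaulay's theorem, because factoring it out lowers $h_k$ and preserves $h_{k+1}$. The algebras that arise from polytopes need not have such elements. In this section we find a second obstruction, and we show that the two can be counted together.

We need two inequalities for the shadow functions. The second is due to \'Abrego, Fern\'andez-Merchant and Llano \cite{AFL}. Both have short proofs, which we include.

\begin{lem}\label{numerical}
Let $j\ge1$.
\begin{itemize}
\item[(a)] For $a,b\ge1$ we have $\partial^j(a+b-1)\le\partial^j(a)+\partial^j(b)-1$.
\item[(b)] For $a,b\ge0$ we have $\partial^{j+1}(a+b)\le\max\{b,\ \partial^{j+1}(a)+\partial^j(b)\}$.
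\end{itemize}
\end{lem}

\begin{proof}
For (a), take a segment of size $a$ in the variables $y_0,y_1,y_2,\dots$ and a segment of size $b$ in the variables $y_0,y_1',y_2',\dots$, both of degree $j$. They have only $y_0^j$ in common, and their shadows have only $y_0^{j-1}$ in common. Now apply Theorem \ref{macaulay}(b) to their union.

For (b), let $\mathcal A$ be the segment of size $a$ and degree $j+1$ in $y_1,y_2,\dots$, and let $\mathcal B$ be the segment of size $b$ and degree $j$ in $y_0,y_1,\dots$. Since $\mathcal B$ is closed under replacing a variable by $y_0$, its members divisible by $y_0$ are exactly those of $y_0\,\partial\mathcal B$. The remaining members form a segment $\mathcal B'$ in $y_1,y_2,\dots$, of size $b-\partial^j(b)$.

The set $\mathcal A\cup y_0\mathcal B$ has $a+b$ elements. Its shadow is $\partial\mathcal A\cup\mathcal B$, which is the disjoint union of $\partial\mathcal A\cup\mathcal B'$ and $y_0\,\partial\mathcal B$. The sets $\partial \mathcal A$ and $\mathcal B'$ are segments in the same variables, so one contains the other. Hence the shadow has size
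\[
\max\{\partial^{j+1}(a),\ b-\partial^j(b)\}+\partial^j(b),
\]
and Theorem \ref{macaulay}(b) gives the result.
\end{proof}

\begin{defn}\label{separated}
Linear forms $x_1,\dots,x_N\in B_1$ are {\em separated} if there are subspaces $U_1,\dots,U_N\subseteq B_1$ such that
\[
B_1=U_1+\dots+U_N\qquad\text{and}\qquad x_iU_j=0\ \text{ for all } i\ne j.
\]
\end{defn}

The following is the main result of this section.

\begin{thm}\label{main algebra}
Let $B$ be a standard graded algebra, let $k\ge1$, and let $x_1,\dots,x_N\in B_1$ be separated. Assume that there are linearly independent elements $m_1,\dots,m_N\in B_k$ with $m_i\in x_iB_{k-1}$. Then
\[
\gap_k(B)\ge N-\partial^{k+1}(N).
\]
\end{thm}

\begin{proof}
We first remove the socle. Let $E=\{z\in B_k: zB_1=0\}$ and $\bar B=B/E$. Then $\bar B_{k+1}=B_{k+1}$. Put $\bar h_k=\dim_\kk\bar B_k=h_k-\dim_\kk E$. Renumber so that $x_iB_k\ne0$ exactly for $i\le M$. For $i>M$ we have $m_iB_1\subseteq x_iB_k=0$, so $m_i\in E$. Thus $\dim_\kk E\ge N-M$. Since $\partial^{k+1}(M)\le\partial^{k+1}(N)$, it is enough to prove that
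\begin{equation}\label{goal}
\partial^{k+1}(h_{k+1})\le\bar h_k-M+\partial^{k+1}(M).
\end{equation}
For $M=0$ this is Macaulay's theorem for $\bar B$, so we assume $M\ge1$.

Next we decompose the Hilbert function of $\bar B$. Put
\[
a=\dim_\kk[\bar B/(x_1,\dots,x_M)]_{k+1},\qquad b_i=\dim_\kk x_i\bar B_k,\qquad c_i=\dim_\kk x_i\bar B_{k-1}
\]
for $1\le i\le M$. Note that $x_i\bar B_k=x_iB_k$, so $b_i\ge1$. By \eqref{ses}, the numbers $c_i$ and $b_i$ are the values of the Hilbert function of $\bar B/(0:x_i)$ in degrees $k-1$ and $k$. Hence $c_i\ge\partial^k(b_i)$ by Macaulay's theorem.

\medskip
\noindent\underline{Claim}: with all sums taken over $1\le i\le M$, we have
\begin{align}
h_{k+1}&\le a+\textstyle\sum b_i, \label{first}\\
\bar h_k&\ge\partial^{k+1}(a)+\textstyle\sum\partial^k(b_i), \label{second}\\
\bar h_k&\ge\textstyle\sum b_i. \label{third}
\end{align}

The inequality \eqref{first} is immediate from the definitions.

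For \eqref{second}, we check that the sum of the subspaces $x_i\bar B_{k-1}$ of $\bar B_k$ is direct. Suppose that $z_i\in x_iB_{k-1}$ and that $z=\sum z_i$ lies in $E$. Fix $j\le M$. Since $U_j$ annihilates $z_i$ for $i\ne j$, we get $U_jz_j=U_jz=0$. Also $U_lz_j=0$ for every $l\ne j$. Hence $B_1z_j=0$, that is, $z_j\in E$. So the sum is direct, and
\[
\bar h_k=\dim_\kk[\bar B/(x_1,\dots,x_M)]_k+\textstyle\sum c_i .
\]
Macaulay's theorem for $\bar B/(x_1,\dots,x_M)$, together with $c_i\ge\partial^k(b_i)$, now gives \eqref{second}.

For \eqref{third}, consider the map
\[
\bar B_k\to\bigoplus_{i=1}^M x_i\bar B_k,\qquad z\mapsto(x_1z,\dots,x_Mz).
\]
Since $\bar B_k=\sum_{j=1}^N U_j\bar B_{k-1}$, we have $x_i\bar B_k=x_iU_i\bar B_{k-1}$. So the subspace $U_i\bar B_{k-1}$ maps onto the $i$-th summand, and it maps to zero in the others. The map is therefore surjective, and the claim is proved.

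\medskip

Finally we combine the three inequalities. Put $b=\sum b_i-(M-1)\ge1$. Applying Lemma \ref{numerical}(a) $M-1$ times gives
\[
\partial^k(b)\le\textstyle\sum\partial^k(b_i)-(M-1).
\]
By \eqref{second} and \eqref{third}, both $\partial^{k+1}(a)+\partial^k(b)$ and $b$ are then at most $\bar h_k-(M-1)$. Thus Lemma \ref{numerical}(b) yields
\[
\partial^{k+1}(a+b)\le\bar h_k-(M-1).
\]
By \eqref{first} we have $h_{k+1}\le(a+b)+M-1$. One more application of Lemma \ref{numerical}(a) gives
\[
\partial^{k+1}(h_{k+1})\le\partial^{k+1}(a+b)+\partial^{k+1}(M)-1\le\bar h_k-M+\partial^{k+1}(M),
\]
which is \eqref{goal}.
\end{proof}

\begin{exmp}
Let $B=\kk[x_1,\dots,x_N]/(x_ix_j: i\ne j)$ be the coordinate ring of the $N$ coordinate points. The variables are separated, with $U_i=\kk x_i$, and we may take $m_i=x_i^k$. Since $h_k=h_{k+1}=N$, Theorem \ref{main algebra} is sharp for all $N$ and $k$.
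\end{exmp}

We close the section with a lemma that will supply the elements $m_i$. Like \cite[Lemma 3.12]{AMS}, it assumes that multiplication by a linear form is injective in a single degree, and the proof is a similar chase carried out in the Koszul complex. The statement is essentially known; compare the bounds on Betti numbers in \cite{MN} and the quantitative lower bound theorem of \cite{A1}.

\begin{lem}\label{koszul}
Let $\Gamma$ be a simplicial complex, let $\theta_1,\dots,\theta_e$ be linear forms that form a regular sequence on $\kk[\Gamma]$, and let $A=\kk[\Gamma]/(\theta_1,\dots,\theta_e)$. Let $k\ge1$ and $\omega\in A_1$, and assume that $\times\omega:A_k\to A_{k+1}$ is injective. If $\widetilde H_{k-1}(\Gamma_W)\ne0$ for some $W$, then $[A/(\omega)]_k\ne0$.
\end{lem}

\begin{proof}
Suppose that $A_k=\omega A_{k-1}$. Let $S$ be as in Theorem \ref{hochster} and put $\bar S=S/(\theta_1,\dots,\theta_e)$. Then $\Tor_i^S(\kk[\Gamma],\kk)_{i+k}\cong\Tor_i^{\bar S}(A,\kk)_{i+k}$, and this is the homology at the middle term of the Koszul complex
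\[
\textstyle\bigwedge^{i+1}\bar S_1\otimes A_{k-1}\xrightarrow{\ D\ }\bigwedge^{i}\bar S_1\otimes A_{k}\xrightarrow{\ D\ }\bigwedge^{i-1}\bar S_1\otimes A_{k+1}.
\]
Let $z$ be a cycle in the middle term, and write $z=\omega z'$ with $z'\in\bigwedge^i\bar S_1\otimes A_{k-1}$. Then $\omega\,Dz'=Dz=0$. The coefficients of $Dz'$ lie in $A_k$, so injectivity gives $Dz'=0$. Lifting $\omega$ to $\bar S_1$, we obtain
\[
D(\omega\wedge z')=\omega z'-\omega\wedge Dz'=z .
\]
Thus the homology vanishes for every $i$, which contradicts Theorem \ref{hochster}.
\end{proof}

\section{The $g$-vectors of polytopes close to a smooth body}\label{polytopes}

We now apply Theorem \ref{main algebra} to the algebra whose Hilbert function is the $g$-vector. In this section $d\ge4$, the complex $\Delta$ is a triangulation of the $(d-1)$-sphere, and
\[
1\le k\le\lfloor d/2\rfloor-1 .
\]
We take $\kk=\R$ if $\Delta$ is the boundary complex of a polytope, and an infinite field of characteristic two otherwise. Then Theorem \ref{lefschetz} applies to $\Delta$ with $e=d$, and to its vertex links with $e=d-1$. Observe that $2k<d-1$.

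\begin{pro}\label{links}
Let $v_1,\dots,v_N$ be vertices of $\Delta$ at pairwise distance at least $5$, and assume that $g_k(\lk v_i)>0$ for all $i$. Then $\gap_k(\Delta)\ge N-\partial^{k+1}(N)$.
\end{pro}

\begin{proof}
Choose general linear forms $\theta_0,\dots,\theta_d$ and put $B=\kk[\Delta]/(\theta_0,\dots,\theta_d)$. By Theorem \ref{lefschetz} we have $\gap_k(B)=\gap_k(\Delta)$.

For each $i$ let $C_i=\kk[\st v_i]/(\theta_0,\dots,\theta_d)$. This is a quotient of $B$ in which $x_w=0$ unless $w$ is equal or adjacent to $v_i$. We have $\kk[\st v_i]=\kk[\lk v_i][x_{v_i}]$, and we can use $\theta_0$ to eliminate $x_{v_i}$. This presents $C_i$ as the quotient of $\kk[\lk v_i]$ by $d$ general linear forms. By Theorem \ref{lefschetz},
\[
\dim_\kk[C_i]_k=g_k(\lk v_i)>0 .
\]
So there is a monomial $m_i$ of degree $k$ in the vertices of $\lk v_i$ which is nonzero in $C_i$. Choose a vertex $u_i$ such that $x_{u_i}$ divides $m_i$. It is adjacent to $v_i$.

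For $j\ne i$ the vertex $u_i$ has distance at least $4$ from $v_j$, so $m_i$ is zero in $C_j$. It follows that $m_1,\dots,m_N$ are linearly independent in $B_k$.

The vertices $u_1,\dots,u_N$ have pairwise distance at least $3$. Hence every vertex of $\Delta$ is equal or adjacent to at most one of them. Let $U_j\subseteq B_1$ be spanned by the variables $x_w$ such that $w$ is neither equal nor adjacent to any $u_i$ with $i\ne j$. Then every variable lies in some $U_j$, and $x_{u_i}U_j=0$ for $i\ne j$. Thus $x_{u_1},\dots,x_{u_N}$ are separated, and Theorem \ref{main algebra} applies.
\end{proof}

The next two lemmas produce vertices of the required kind.

\begin{lem}\label{vertex}
If $H_k(\Delta_W)\ne0$, then $g_k(\lk v)>0$ for some $v\in W$.
\end{lem}

\begin{proof}
After shrinking $W$, we may assume that $H_k(\Delta_{W'})=0$ for every proper subset $W'\subset W$. Choose any $v\in W$, and let $\Lambda$ be the subcomplex of $\lk v$ induced on those of its vertices that lie in $W$. Then $\Delta_W$ is the union of $\Delta_{W\setminus\{v\}}$ and the cone $v*\Lambda$, and these two meet in $\Lambda$. The Mayer--Vietoris sequence gives an injection $H_k(\Delta_W)\to\widetilde H_{k-1}(\Lambda)$, so $\widetilde H_{k-1}(\Lambda)\ne0$.

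Since $2k<d-1$, Theorem \ref{lefschetz} provides the injectivity needed to apply Lemma \ref{koszul} to $\lk v$. The conclusion of that lemma is $g_k(\lk v)>0$.
\end{proof}

Let $\Sph^{d-1}\subset\R^d$ be the unit sphere, with the Euclidean distance. The {\em mesh} of a continuous map $\varphi:|\Delta|\to\Sph^{d-1}$ is the largest diameter of the image of a face.

\begin{lem}\label{homology}
Let $\varphi:|\Delta|\to\Sph^{d-1}$ be a homotopy equivalence of mesh at most $\varepsilon$, where $0<\varepsilon<1/3$. For every $p\in\Sph^{d-1}$ there is a set $W$ of vertices such that $H_k(\Delta_W)\ne0$ and $|\varphi(w)-p|<7\varepsilon$ for all $w\in W$.
\end{lem}

\begin{proof}
Choose a subspace $T\subseteq p^\perp$ of dimension $k+1$, and let $\pi:\R^d\to T$ be the orthogonal projection. Consider the $k$-sphere
\[
\Sigma=\big\{\sqrt{1-9\varepsilon^2}\,p+t\ :\ t\in T,\ |t|=3\varepsilon\big\}\subset\Sph^{d-1}.
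\]
Its points have distance at most $3\sqrt2\,\varepsilon<5\varepsilon$ from $p$. Let $O\subset\Sph^{d-1}$ be the set of points at distance less than $\varepsilon$ from $\Sigma$, and put $O'=\varphi^{-1}(O)$.

The map $\varphi_*:H_k(O')\to H_k(O)$ is surjective. Indeed, $\varphi$ has degree $\pm1$, so it restricts to a proper map $O'\to O$ which preserves local fundamental classes up to one common sign. If $\mathrm{PD}:H_c^{d-1-k}\to H_k$ denotes the Poincar\'e duality isomorphism \cite[Theorem 3.35]{H}, then naturality of the cap product gives $\varphi_*\circ\mathrm{PD}_{O'}\circ\varphi^*=\pm\mathrm{PD}_O$. So we may choose $\gamma\in H_k(O')$ with $\varphi_*\gamma=[\Sigma]$.

Let $W$ be the set of vertices of the faces that meet $O'$. Then $O'\subseteq|\Delta_W|$. For $w\in W$ the point $\varphi(w)$ has distance less than $2\varepsilon$ from $\Sigma$, and hence less than $7\varepsilon$ from $p$. It also follows that every point of $\varphi(|\Delta_W|)$ has distance less than $3\varepsilon$ from $\Sigma$.

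Now $\pi$ does not increase distances, and it maps $\Sigma$ homeomorphically onto the sphere of radius $3\varepsilon$ in $T$. Therefore $\pi\circ\varphi$ maps $|\Delta_W|$ into $T\setminus\{0\}$, and it sends $\gamma$ to a generator of $H_k(T\setminus\{0\})$. So the image of $\gamma$ in $H_k(\Delta_W)$ is not zero.
\end{proof}

\begin{thm}\label{spheres}
There are constants $c_d,\varepsilon_d>0$, depending only on $d$, with the following property. If $0<\varepsilon\le\varepsilon_d$ and there is a homotopy equivalence $\varphi:|\Delta|\to\Sph^{d-1}$ of mesh at most $\varepsilon$, then
\[
\gap_k(\Delta)\ge c_d\,\varepsilon^{-(d-1)}\qquad\text{for }1\le k\le\lfloor d/2\rfloor-1 .
\]
\end{thm}

\begin{proof}
Assume $\varepsilon<1/3$. Let $p_1,\dots,p_N\in\Sph^{d-1}$ be a maximal family of points at pairwise distance at least $18\varepsilon$. The balls of radius $18\varepsilon$ about these points cover the sphere. Comparing volumes, we get $N\ge 2c_d\,\varepsilon^{-(d-1)}$ for a suitable $c_d>0$.

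By Lemmas \ref{homology} and \ref{vertex}, for each $i$ there is a vertex $v_i$ with
\[
g_k(\lk v_i)>0\qquad\text{and}\qquad|\varphi(v_i)-p_i|<7\varepsilon .
\]
For $i\ne j$ we have $|\varphi(v_i)-\varphi(v_j)|>4\varepsilon$. The image of an edge has diameter at most $\varepsilon$, so $v_i$ and $v_j$ have distance at least $5$ in $\Delta$. Proposition \ref{links} gives $\gap_k(\Delta)\ge N-\partial^{k+1}(N)$. By \eqref{sublinear}, this is at least $N/2$ for all $k$ in our range once $\varepsilon$ is small enough in terms of $d$.
\end{proof}

We turn to convex bodies, that is, compact convex sets with nonempty interior. We write $s_K$ for the support function of $K$ and $\delta(P,K)=\max_{|u|=1}|s_P(u)-s_K(u)|$ for the Hausdorff distance.

\begin{defn}
A convex body $K\subset\R^d$ is {\em admissible} if there is a homotopy equivalence $\psi:\partial K\to\Sph^{d-1}$ which is constant on every line segment contained in $\partial K$.
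\end{defn}

\begin{exmp}\label{admissible}
(a) Every body with $C^1$ boundary is admissible. To see this, put the origin in the interior and let $\nu(x)$ be the outer unit normal at $x\in\partial K$. The map $\nu$ is continuous. It is homotopic to $x\mapsto x/|x|$, because $\langle\nu(x),x\rangle>0$. A hyperplane that supports $K$ at the midpoint of a segment in $\partial K$ supports $K$ along the whole segment, so $\nu$ is constant there.

(b) Suppose that $\partial K$ has a nonempty open subset $\Omega$ consisting of extreme points, as it does when $K$ is strictly convex. No segment of positive length in $\partial K$ meets $\Omega$. So $K$ is admissible: let $\psi$ collapse the complement of a small open disc in $\Omega$ to a point.
\end{exmp}

\begin{thm}\label{main}
Let $K\subset\R^d$ be a convex body and let $1\le k\le\lfloor d/2\rfloor-1$.
\begin{itemize}
\item[(a)] If $K$ is admissible and the simplicial polytopes $P_n$ converge to $K$, then $\gap_k(P_n)\to\infty$.
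\item[(b)] Assume that, for some $R>0$, every point of $\partial K$ lies on a ball of radius $R$ contained in $K$. (This holds if $\partial K$ is of class $C^2$.) Then there are $c,\delta_0>0$, depending only on $K$, such that every simplicial polytope $P$ with $\delta(P,K)\le\delta_0$ satisfies
\[
g_k(P)-\partial^{k+1}\big(g_{k+1}(P)\big)\ge c\,\delta(P,K)^{-(d-1)/2}.
\]
\end{itemize}
\end{thm}

\begin{proof}
Put the origin in the interior of $K$, and choose $r_0,r_1>0$ with $r_0\le s_K(u)\le r_1$ for all unit vectors $u$. Let $\rho:\R^d\setminus\{0\}\to\partial K$ be the radial projection. If $\delta(P,K)<r_0$, then the origin is interior to $P$, and $\rho$ restricts to a homeomorphism $\partial P\to\partial K$.

We first prove (a). For large $n$ the map $\varphi_n=\psi\circ\rho:\partial P_n\to\Sph^{d-1}$ is a homotopy equivalence. By Theorem \ref{spheres} it is enough to show that its mesh tends to zero. Suppose that it does not. After passing to a subsequence, there are $\eta>0$ and points $x_n,y_n$ in a common facet of $P_n$, with outer unit normal $u_n$, such that $|\varphi_n(x_n)-\varphi_n(y_n)|\ge\eta$. We may also assume that $x_n\to x$, $y_n\to y$ and $u_n\to u$. Then $x,y\in K$, and
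\[
\langle x,u\rangle=\langle y,u\rangle=\lim_{n\to\infty} s_{P_n}(u_n)=s_K(u).
\]
So the segment from $x$ to $y$ lies in $\partial K$, and $\psi(x)=\psi(y)$. But $\varphi_n(x_n)\to\psi(x)$ and $\varphi_n(y_n)\to\psi(y)$ by continuity, a contradiction.

Now we prove (b). The hypothesis implies that $K$ has a unique outer unit normal $\nu(y)$ at each $y\in\partial K$, so Example \ref{admissible}(a) applies. It also implies that $K$ contains the ball of radius $R$ centered at $y-R\nu(y)$. Put $\delta=\delta(P,K)$, which is positive since $K$ is not a polytope, and assume $\delta<r_0$. We estimate the mesh of $\varphi=\nu\circ\rho:\partial P\to\Sph^{d-1}$.

Let $x$ lie in a facet of $P$ with outer unit normal $u$, and let $y=\rho(x)$. Comparing support functions gives $(1-\delta/r_0)K\subseteq P\subseteq(1+\delta/r_0)K$, and so $|x-y|\le\delta r_1/r_0$. The ball at $y$ shows that $s_K(u)\ge\langle y-R\nu(y),u\rangle+R$. Since $s_K(u)\le s_P(u)+\delta=\langle x,u\rangle+\delta$, we obtain
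\[
\frac R2\,|\nu(y)-u|^2=R\big(1-\langle\nu(y),u\rangle\big)\le s_K(u)-\langle y,u\rangle\le\delta\Big(1+\frac{r_1}{r_0}\Big).
\]
Thus the mesh of $\varphi$ is at most $C\sqrt\delta$, where $C$ depends only on $K$. The result follows from Theorem \ref{spheres}.
\end{proof}

\begin{exmp}
The exponent in Theorem \ref{main}(b) cannot be improved. Let $K$ be the unit ball and let $\eta>0$ be small. Take a maximal subset of $\Sph^{d-1}$ with pairwise distances at least $\eta$, and perturb it on the sphere into general position. We get a set $Y$ whose points have pairwise distance at least $\eta/2$, such that every point of the sphere is within $2\eta$ of $Y$. Its convex hull $P$ is simplicial.

For every unit vector $u$ we have $s_P(u)\ge1-2\eta^2$. Hence $\delta(P,K)\le2\eta^2$, and the vertices of a facet with normal $u$ lie within $2\eta$ of $u$. So all edges have length at most $4\eta$, and the vertex degrees are bounded in terms of $d$. Since $|Y|=O(\eta^{-(d-1)})$, the number $f_{k-1}(P)$ of $(k-1)$-faces is also $O(\eta^{-(d-1)})$. Therefore
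\[
\gap_k(P)\le g_k(P)\le f_{k-1}(P)=O\big(\delta(P,K)^{-(d-1)/2}\big).
\]
\end{exmp}

\begin{exmp}\label{cyclic}
The cyclic $d$-polytope $Q_n$ with $n\ge d+2$ vertices has $g_j=\binom{n-d+j-2}{j}$ for $j\le d/2$, so $\gap_k(Q_n)=0$. These polytopes can be made to converge to the convex hull of an arc of the moment curve. For this sequence \eqref{kalai1} holds and \eqref{kalai2} fails.

Now fix a simplicial $d$-polytope $P$. One can glue a projective image of $Q_n$ to a facet of $P$ so that the connected sum $P\#Q_n$ is convex and arbitrarily close to $P$ (see \cite[\S8.6]{Z}). The numbers $g_j$ add for $2\le j\le d/2$, and $g_1$ adds up to an extra summand $1$. Hence $g_k(P\#Q_n)\to\infty$ as $n\to\infty$, while
\[
\gap_k(P\#Q_n)\le g_k(P)+1+g_k(Q_n)-\partial^{k+1}\big(g_{k+1}(Q_n)\big)=g_k(P)+1 .
\]
So even near a smooth body, the gap can be an arbitrarily small fraction of $g_k$.
\end{exmp}

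Theorem \ref{main}(a) and Example \ref{admissible}(a) prove \eqref{kalai2}. Together with the proof of \eqref{kalai1} in \cite{ANS}, this settles the conjecture.

\begin{cor}[Kalai's conjecture]\label{kalai}
Let $K\subset\R^d$ be a convex body with $C^1$ boundary, and let $P_n$ be simplicial polytopes converging to $K$ in the Hausdorff metric. Then $g_k(P_n)\to\infty$ for $1\le k\le\lfloor d/2\rfloor$, and
\[
g_k(P_n)-\partial^{k+1}\big(g_{k+1}(P_n)\big)\longrightarrow\infty\qquad\text{for }1\le k\le\lfloor d/2\rfloor-1 .
\]
\end{cor}

\begin{thebibliography}{99}

\bibitem{AFL} B. M. \'Abrego, S. Fern\'andez-Merchant and B. Llano, {\em An inequality for Macaulay functions}, J. Integer Seq. {\bf 14} (2011).

\bibitem{A1} K. Adiprasito, {\em Toric chordality}, J. Math. Pures Appl. {\bf 108} (2017), 783--807.

\bibitem{A2} K. Adiprasito, {\em Combinatorial Lefschetz theorems beyond positivity}, arXiv:1812.10454.

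\bibitem{ANS} K. Adiprasito, E. Nevo and J. A. Samper, {\em A geometric lower bound theorem}, Geom. Funct. Anal. {\bf 26} (2016), 359--378.

\bibitem{APP} K. Adiprasito, S. A. Papadakis and V. Petrotou, {\em Anisotropy, biased pairings, and the Lefschetz property for pseudomanifolds and cycles}, arXiv:2101.07245.

\bibitem{AMS} J. Ahn, J. C. Migliore and Y.-S. Shin, {\em Green's theorem and Gorenstein sequences}, J. Pure Appl. Algebra {\bf 222} (2018), 387--413. Statement numbers refer to the arXiv version of September 2016.

\bibitem{BGM} A. Bigatti, A. V. Geramita and J. C. Migliore, {\em Geometric consequences of extremal behavior in a theorem of Macaulay}, Trans. Amer. Math. Soc. {\bf 346} (1994), 203--235.

\bibitem{BL} L. J. Billera and C. W. Lee, {\em A proof of the sufficiency of McMullen's conditions for $f$-vectors of simplicial convex polytopes}, J. Combin. Theory Ser. A {\bf 31} (1981), 237--255.

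\bibitem{BH} W. Bruns and J. Herzog, {\em Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{Go} G. Gotzmann, {\em Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes}, Math. Z. {\bf 158} (1978), 61--70.

\bibitem{Gr} M. Green, {\em Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann}, in: Algebraic curves and projective geometry (Trento, 1988), Lecture Notes in Math. {\bf 1389}, Springer, 1989, 76--86.

\bibitem{H} A. Hatcher, {\em Algebraic topology}, Cambridge University Press, 2002.

\bibitem{K} G. Kalai, {\em Some aspects of the combinatorial theory of convex polytopes}, in: Polytopes: abstract, convex and computational (Scarborough, 1993), Kluwer, 1994, 205--229.

\bibitem{KX} K. Karu and E. Xiao, {\em On the anisotropy theorem of Papadakis and Petrotou}, Algebr. Comb. {\bf 6} (2023), 1313--1330.

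\bibitem{M} F. S. Macaulay, {\em Some properties of enumeration in the theory of modular systems}, Proc. London Math. Soc. {\bf 26} (1927), 531--555.

\bibitem{MN} J. Migliore and U. Nagel, {\em Reduced arithmetically Gorenstein schemes and simplicial polytopes with maximal Betti numbers}, Adv. Math. {\bf 180} (2003), 1--63.

\bibitem{PP} S. A. Papadakis and V. Petrotou, {\em The characteristic $2$ anisotropicity of simplicial spheres}, arXiv:2012.09815.

\bibitem{St} R. P. Stanley, {\em The number of faces of a simplicial convex polytope}, Adv. Math. {\bf 35} (1980), 236--238.

\bibitem{Z} G. M. Ziegler, {\em Lectures on polytopes}, Graduate Texts in Mathematics {\bf 152}, Springer, 1995.

\end{thebibliography}

\end{document}
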